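# Ranking experts without knowing the order of the questions: beyond the $n^{7/6}$ barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilliat, Carpentier and Verzelen ranked the rows of a noisy bi-isotonic matrix at the minimax rate in polynomial time, assuming that the column order is known. Without this assumption, the best polynomial-time risk for an $n\times n$ matrix has been $n^{7/6}$, against a minimax risk of $n$ (up to logarithms). We improve $n^{7/6}$ to $n^{41/40}$. When the sampling rate is at most $n^{-1/5}$, we attain the minimax risk up to a factor $n^\epsilon$. The result extends to rectangular matrices and covers strongly stochastically transitive tournaments. We also prove that, at sampling rate one, low-degree polynomials cannot attain the minimax exponent.

## 1. Model and results

Let $M\in[0,1]^{n\times d}$ be nondecreasing in both indices after unknown permutations of its rows and columns. We observe $\mathrm{Poisson}(\lambda nd)$ pairs $(x_t,y_t)$, where the positions $x_t$ are independent and uniform in $[n]\times[d]$. Given the positions, the errors $y_t-M_{x_t}$ are independent, centered and 1-sub-Gaussian, with laws depending only on the position. This includes Bernoulli responses and the strongly stochastically transitive (SST) model.

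Put $N=\max(n,d)$ and $m=\min(n,d)$. We assume $1/m\le\lambda\le1$; below this range the trivial risk $nd$ is optimal.

For the analysis, label rows and columns in their true order, breaking ties once and for all. An estimator returns a matrix $\widehat M$ and rankings $\phi,\chi$. Here $\phi(i)$ is the row placed in position $i$, and $\chi(c)$ is the column placed in position $c$. The loss is
$$
\mathcal L=\sum_{i,c}(M_{\phi(i)c}-M_{ic})^2+\sum_{i,c}(M_{i\chi(c)}-M_{ic})^2+\|\widehat M-M\|_F^2 .
$$
The first term is the permutation loss of [1].

### Previous results

We omit logarithmic factors in this list.

- The minimax risk is $N/\lambda$. It is attained by least squares, for which no efficient algorithm is known (Shah, Balakrishnan, Guntuboyina and Wainwright [2]; Mao, Pananjady and Wainwright [3]).
- With **known column order**, Pilliat, Carpentier and Verzelen [1] attain the minimax risk in polynomial time. For $n\ge d$ it is $n/\lambda$.
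- With **both orders unknown** and $n=d$, the polynomial-time risk went from $n^{3/2}$ [2] to $n^{5/4}$ [3] at $\lambda=1$. Liu and Moitra [4] obtained $n^{7/6+o(1)}$ with $n^{o(1)}$ samples per entry. The best bound we know of is $n^{7/6}\lambda^{-5/6}$, due to Pilliat, Carpentier and Verzelen [5]. Their row-ranking bound equals $n/\lambda$ when $\lambda d^3\le n^2$.
- Graf, Carpentier and Verzelen [6] obtain optimal rates for level sets, and for matrices with boundedly many values.

A computational gap has been conjectured for the general two-permutation problem; see the survey [7].

### New results

**Theorem 1.** For every $\epsilon\in(0,1)$ there are a constant $C_\epsilon$ and an algorithm, running in time $N^{O(1/\epsilon)}$ and knowing neither order, such that
$$
\mathbb E\mathcal L\le C_\epsilon(\log 2N)^{C_\epsilon}\,\frac N\lambda\,\rho,
\qquad
\rho=\max\Big\{N^\epsilon,\ \Big(\frac{(\lambda m)^5}{N^4}\Big)^{1/40}\Big\}.
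$$

As in [1], eigendecompositions count as polynomial-time operations. Up to logarithms, the theorem gives the following.

| Regime | Bound from [5] | Theorem 1 | Minimax |
|---|---|---|---|
| $n=d,\ \lambda=1$ | $n^{7/6}$ | $n^{41/40}$ | $n$ |
| $n=d,\ \lambda\le n^{-1/5}$ | $(n\lambda)^{1/6}\,n/\lambda$ | $n^{1+\epsilon}/\lambda$ | $n/\lambda$ |

More generally, suppose $n\ge d$ and $\lambda d\le n^{4/5}$. Then the rate of the main theorem of [1] holds, up to $n^\epsilon$, without its assumption that the questions are ordered.

**Theorem 2.** Let $n=d$ and $\lambda=1$, with standard Gaussian noise. There is an absolute constant $c>0$ such that the following holds for large $n$. Suppose each entry of $\widehat M$ is a polynomial of degree at most $n^c$ in the responses, with coefficients depending arbitrarily on the positions. Then
$$
\sup_M\mathbb E\|\widehat M-M\|_F^2\ge n^{1+1/2000}.
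$$

Theorem 2 establishes the conjectured gap for low-degree polynomials. It is not a lower bound for all efficient algorithms, and the exponents in the two theorems do not match. We do not improve the rates of [1] for known column order, nor do we treat $\lambda>1$.

### Method and credit

Comparing rows by nonnegative weighted sums, and locating useful columns through jumps of averages, are ideas from [1,3,4,5]. We reduce the problem to finding a small fraction of outliers in a monotone chain of vectors. To find them we raise the vectors to successive tensor powers and project after each step, as Li and Liu [8] do for mixtures.

The main new ingredient is Lemma 2. Testing the leverage scores of a $D$-dimensional tensor subspace allows us to discard half of it, and the discarded directions have second moment only about $D^{-2}$, plus sampling error.

In Sections 2–6, $\lesssim$ hides factors $C_\epsilon(\log N)^{C_\epsilon}$, and $N$ is large.

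## 2. Certified comparisons

### Fresh copies

Split the data at random into $O_\epsilon(\log^2N)$ independent samples of intensity $\lambda'$. Each sample gives a *copy*
$$Y_{ic}=\frac1{\lambda'}\sum_{t:\,x_t=(i,c)}y_t .$$
Its entries are independent with mean $M_{ic}$. The compound Poisson formula gives
$$\log\mathbb E e^{u(Y_{ic}-M_{ic})}\le C_0u^2/\lambda'\qquad(|u|\le\lambda')$$
for an absolute constant $C_0\ge1$.

Set $\ell=\log^2N$ and $\sigma^2=4C_0\ell/\lambda'$, so that $1/\lambda\le\sigma^2\lesssim1/\lambda$. Chernoff's bound with parameter $\lambda'\sigma/(2C_0)$ gives
$$
\mathbb P\big(|\langle w,Y-M\rangle|>\sigma\big)\le2e^{-\ell}
\quad\text{if }\|w\|_2\le1,\ \|w\|_\infty\le1/\sigma. \tag{1}
$$

Every use of the data takes *fresh* copies, independent of all previous choices. Parallel tasks share these copies. We use (1), and the concentration event in Lemma 2, at most $N^{O(1/\epsilon)}$ times, and we work on the event that all these bounds hold. Its complement has probability $N^{-\omega(1)}$. It is negligible because $\mathcal L\le3nd$ once $\widehat M$ is clipped to $[0,1]$. If the recorded comparisons ever contain a cycle, the algorithm stops and answers arbitrarily.

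### Tests

We describe operations on rows. The same operations are applied to columns.

Let $\mathcal S$ be a family of disjoint column sets, each of size at least $\sigma^2$. Define $\theta_i\in\mathbb R^{\mathcal S}$ by
$$\theta_i(Q)=\frac1{\sigma\sqrt{|Q|}}\sum_{c\in Q}M_{ic},$$
and define $z_i$ in the same way from a fresh copy. The vectors $\theta_i$ increase coordinatewise with $i$. By (1), for each fixed $v$,
$$|\langle v,z_i-\theta_i\rangle|\le\|v\|\quad\text{with probability at least }1-2e^{-\ell}. \tag{2}$$

We maintain a partial order $\prec$, initially empty. To *test* $w\in\mathbb R_+^{\mathcal S}$, record $i\prec i'$ for all rows with $\langle w,z_{i'}-z_i\rangle>2\|w\|$, and take the transitive closure. By (2), every recorded relation is correct.

Join two rows by an edge if they are currently incomparable. Distances and balls refer to this graph, and distances can only grow with time.

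The algorithm has $T=2\lceil\log_2N\rceil+1$ rounds. Round $t$ leads from time $t$ to time $t+1$. Put $r_t=4(T-t+1)$ and $L=8r_0$. After $w$ has been tested, adjacent rows satisfy $|\langle w,\theta_i-\theta_{i'}\rangle|\le4\|w\|$. Consequently
$$
|\langle w,\theta_i-\theta_{i'}\rangle|\le L\|w\|
\quad\text{for } i,i'\text{ in a ball of radius at most }r_0. \tag{3}
$$

### Groups

At time $t$, choose a maximal set of rows with pairwise distances at least 3. The *groups* are the balls of radius $r_t$ around these centers. Let $P_t(i)$ be a group whose center is within distance 2 of $i$.

An *ordered family of size $p$* is a sequence of sets $P_1,P_2,\dots$ with cardinalities in $[p,2p)$, each entirely below the next in the true order. A *child* of a time-$t$ group $P$ is a time-$(t+1)$ group $P'\subset P$ with $|P'|\ge|P|/2$.

**Lemma 1.**

1. The time-$t$ groups can be split efficiently into $O(\log^2N)$ ordered families. Each group has $O(\log N)$ children.
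2. $P_{t+1}(i)\subset P_t(i)$.
3. If $\phi$ is a linear extension of the final partial order, then $\phi(i)\in P_t(i)$ for every $t$.

*Proof.* If $u<y<v$ and $u,v$ are adjacent, then by transitivity $y$ is adjacent to $u$ or to $v$. Applying this along a shortest path gives
$$\operatorname{dist}(x,y)+\operatorname{dist}(y,z)\le\operatorname{dist}(x,z)+2\qquad(x\le y\le z).$$
The centers $\nu_1<\nu_2<\cdots$ are pairwise comparable, so their order is known. The inequality gives $\operatorname{dist}(\nu_a,\nu_b)\ge b-a+2$ for $a<b$. It then shows that the ball of radius $r$ around $\nu_a$ lies strictly between $\nu_{a-r-1}$ and $\nu_{a+r+1}$, where these exist.

Splitting the groups by $a\bmod(2r_t+2)$ and by dyadic size therefore gives ordered families. Each row lies in at most $2r_0+2$ groups of a given time, which bounds the number of children.

Part 2 follows from $r_{t+1}+2+2=r_t$.

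For part 3, suppose $j=\phi(i)>i$; the other case is symmetric. Some row $j'\le i$ is placed after $j$, so $j'$ and $j$ are adjacent. Hence $\operatorname{dist}(i,j)\le2$ at the final time, and thus at all times. Since $r_t\ge4$, the claim follows. ∎

## 3. Tensor refinement

Fix a round $t$, a group $P$ with $p\le|P|<2p$, and a family $\mathcal S$. Cover all pairs in $P$ by $|P|$ matchings: number the rows modulo $|P|$ and match those with a given sum.

We run one task for each of these matchings $\mathcal E$ and each anchor $o\in P$. The *survivors* of the task are the rows of $P$ currently within distance $r_{t+1}$ of $o$. For a pair $e=\{i,i'\}$ with $i>i'$, write $\delta_e=\theta_i-\theta_{i'}\ge0$.

### The halving step

The input is a subspace $U\subset(\mathbb R^{\mathcal S})^{\otimes s}$ of dimension $D$, with $1\le D\le p$ and $s=O(1/\epsilon)$. Let $\Pi$ be its orthogonal projector, and let $(\mathbf e_b)_{b\in\mathcal S^s}$ be the standard basis. For $J\subset[s]$ and $\beta\in\mathcal S^J$, put
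$$W_J(\beta)=\Big(\sum_{b:\,b_J=\beta}\|\Pi\mathbf e_b\|^2\Big)^{1/2}.$$
Note that $\sum_\beta W_J(\beta)^2=D$.

1. For all $J$, $j\notin J$ and $\beta$, test the vector $Q\mapsto W_{J\cup\{j\}}(\beta,Q)$.
2. For each pair $e=\{i,i'\}\in\mathcal E$ of rows that still survive, form $\Pi\bigotimes_{j=1}^s(z_i^{(j)}-z_{i'}^{(j)})$ from $s$ fresh copies. Replace it by zero if its squared norm exceeds $\Lambda D$, where $\Lambda=(L+2)^{2s}$. Call the result $Z_e$. Form $Z'_e$ in the same way from $s$ further copies.
3. With $\eta=\frac12\sqrt{D/p}$ and $\gamma=16\ell\Lambda p$, form the following operator on $U$:
$$H=\tfrac12\sum_e(Z_eZ_e'^\top+Z'_eZ_e^\top)+2\eta\Big(\sum_eZ_eZ_e^\top+\gamma I\Big).$$
Keep the span of its top $\lfloor D/2\rfloor$ eigenvectors. *Discard* the orthogonal complement of this span in $U$.

The operator $H$ does not depend on the orientation of the pairs.

**Lemma 2.** With conditional probability $1-N^{-\omega(1)}$, every unit vector $v$ in the discarded space satisfies
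$$\sum_e\langle v,\delta_e^{\otimes s}\rangle^2\lesssim \frac p{D^2}+\sqrt{pD},$$
where the sum is over the pairs in step 2.

*Proof.* Let $\Delta\ge0$ be the difference between the vectors of the highest and lowest survivors. The vector tested for $(J,j,\beta)$ has norm $W_J(\beta)$. Applying (3) to one index at a time gives
$$
\sum_{b:\,b_J=\beta}\|\Pi\mathbf e_b\|\prod_{j\notin J}\Delta(b_j)\le L^{s-|J|}W_J(\beta). \tag{4}
$$
Put $X_e=\Pi\delta_e^{\otimes s}$.

*The vectors $X_e$ are close to a small subspace.* Consider the increments of $\theta$ between consecutive survivors. For each dyadic interval $I$ of increments, let $d_I\ge0$ be their sum. With $\ell_2=1+\log_2N$, we have $\sum_Id_I\le\ell_2\Delta$. Thus (4) with $J=\emptyset$ gives
$$\sum_{I_1,\dots,I_s}\|\Pi(d_{I_1}\otimes\cdots\otimes d_{I_s})\|\le(\ell_2L)^s\sqrt D.$$
Let $F$ be spanned by the $\lfloor D/4\rfloor$ longest vectors in this sum. Every other vector in the sum has norm at most $4(\ell_2L)^s/\sqrt D$.

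Each $\delta_e$ is a sum of at most $2\ell_2$ vectors $d_I$. So $X_e$ is a sum of at most $(2\ell_2)^s$ of the projected tensors, and
$$\operatorname{dist}(X_e,F)^2\lesssim1/D. \tag{5}$$

*Truncation is negligible.* Write $z_i^{(j)}-z_{i'}^{(j)}=\delta_e+\xi^{(j)}$ and expand the tensor product. The term with noise in the positions $J$ is obtained by contracting a fixed array with the vectors $\xi^{(j)}$, $j\in J$. By (4), this array has Frobenius norm at most $L^{s-|J|}\sqrt D$.

Apply (2) to each fiber of the array, one contraction at a time. With probability $1-N^{-\omega(1)}$, each contraction at most doubles the norm. Summing over $J$ bounds the untruncated norm by $(L+2)^s\sqrt D$.

The untruncated vector has mean $X_e$ and second moment $N^{O(s)}$. Cauchy–Schwarz therefore gives
$$\|\mathbb EZ_e-X_e\|\le1/N\le1/D. \tag{6}$$

*The operator $H$ is an upper confidence bound.* Put
$$\Sigma=\sum_e(\mathbb EZ_e)(\mathbb EZ_e)^\top,\qquad A=\sum_e\mathbb EZ_eZ_e^\top+\gamma I.$$
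We use the matrix Bernstein inequality [9, Theorem 1.6]. Let $G_e$ be independent centered $D\times D$ matrices with $\|G_e\|\le R$. If both $\sum\mathbb EG_eG_e^\top$ and $\sum\mathbb EG_e^\top G_e$ have norm at most $\nu$, then
$$\mathbb P\Big(\Big\|\sum G_e\Big\|\ge\eta\Big)\le2D\exp\Big(-\frac{\eta^2}{2\nu+2R\eta/3}\Big).$$

The vectors $y_e=A^{-1/2}Z_e$ and $y'_e=A^{-1/2}Z'_e$ are independent, because $\mathcal E$ is a matching. Their squared norms are at most $\nu:=D/(16\ell p)$, and $\sum\mathbb Ey_ey_e^\top\preceq I$. Apply the inequality with $R=2\nu$ to the centered versions of $y_ey_e^\top$ and of $y_ey_e'^\top$. With probability at least $1-4De^{-\ell}$, both deviations are at most $\eta\le1/2$. On this event,
$$\Sigma\preceq H\preceq\Sigma+4\eta A.$$

There are at most $p$ pairs, so $\operatorname{tr}A\lesssim pD$. By (5) and (6), the trace of $H$ on $F^\perp\cap U$ is $\lesssim p/D+D\sqrt{pD}$. Since $H\succeq0$ and $\dim F\le D/4$, this trace is at least $D/4$ times the $(\lfloor D/2\rfloor+1)$-th largest eigenvalue of $H$. Hence
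$$v^\top\Sigma v\le v^\top Hv\lesssim p/D^2+\sqrt{pD}.$$
A final use of (6) proves the lemma. ∎

### The refinement procedure

Suppose $|\mathcal S|\le K$, where $K\ge1$. Set
$$
\alpha=\sigma\rho\max\Big\{\sqrt{\frac{KN}{mp}},\ \frac K{\sqrt m}\Big\},
\qquad D_s=(\alpha\rho^s)^{-1/2}. \tag{7}
$$

The procedure $\mathrm{Refine}(P,\mathcal S,K)$ first tests the all-ones vector. If $\alpha\ge1$, it stops.

Otherwise, let $s_*$ be the least integer with $\alpha\rho^{s_*}>1$. Since $\alpha\ge N^{-1/2}$, we have $s_*\le1+1/\epsilon$. Each task sets $U_0=\mathbb R$ and runs stages $s=1,\dots,s_*$. Stage $s$ starts from $U_{s-1}\otimes\mathbb R^{\mathcal S}$, halves until the dimension is at most $D_s$, and calls the result $U_s$. In particular, $U_{s_*}=\{0\}$.

**Lemma 3.** Let $P'$ be a child of $P$, and let $A\subset P'$ satisfy $|A|\ge2\alpha p$. Writing bars for averages,
$$\|\bar\theta_A-\bar\theta_{P'}\|^2\lesssim\rho.$$

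*Proof.* The statement is vacuous if $\alpha\ge1$, so assume $\alpha<1$.

*Dimensions.* Put $\kappa=\sigma^2N/m\ge1$. The definitions of $\alpha$ and $\rho$ give
$$\alpha^2p\ge\kappa\rho^2K,\qquad \alpha^{-2}\le\frac m{\sigma^2\rho^2K^2},\qquad \frac m{\sigma^2}\le\kappa^4\rho^{40}.$$
Every dimension encountered is at most $K\alpha^{-1/2}\le p$, so Lemma 2 applies. We claim that
$$\dim U_s\le\kappa\rho^{2s+4}. \tag{8}$$
This is clear for $s=0$. For $s\ge1$ we have $\dim U_s\le\min(K^s,D_s)$, which settles the case $K\le\rho^{2+4/s}$. In the remaining case,
$$D_s^4\le\kappa^4\rho^{34-2s-8/s}\le\kappa^4\rho^{8s+16},$$
because $10s+8/s\ge18$. This is where the exponent $1/40$ arises.

At a halving step in stage $s$, we therefore have $D_s<D\le K\kappa\rho^{2s+2}\le\alpha^2p\rho^{2s}$. Take the center of $P'$ as the anchor, so that all rows of $P'$ survive throughout. By Lemma 2, every unit vector $v$ in a space discarded at stage $s$ satisfies
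$$\sum_{e\in\mathcal E,\ e\subset P'}\langle v,\delta_e^{\otimes s}\rangle^2\lesssim\alpha p\rho^s. \tag{9}$$

*Outliers.* Let $\theta_*$ be the vector of the median row of $P'$. Fix $x\ge\sqrt\rho$. Let $O$ be the set of rows of $P'$ above the median with $x\le\|\theta_i-\theta_*\|<2x$, and suppose it is nonempty.

Split the rows at or below the median according to the value $y=2^jx$ for which $\max(x,\|\theta_i-\theta_*\|)\in[y,2y)$. There are $O(\log N)$ classes, so some class $O'$ has $|O'|\gtrsim p$. Some matching then contains a set $\mathcal F$ of pairs between $O$ and $O'$ with
$$|\mathcal F|\ge|O||O'|/|P|\gtrsim|O|.$$
Consider the task for this matching.

Each $\delta_e$ with $e\in\mathcal F$ has norm at most $4y$. It dominates the nonnegative vector $\min_O\theta-\max_{O'}\theta$, which has norm at least $y$. Hence $X=\sum_{e\in\mathcal F}\delta_e^{\otimes s_*}$ satisfies
$$\|X\|^2\ge|\mathcal F|^2y^{2s_*}.$$

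Since $U_{s_*}=\{0\}$, the full tensor space is the orthogonal sum of the $O(s_*\log N)$ spaces $V\otimes(\mathbb R^{\mathcal S})^{\otimes(s_*-s)}$, where $V$ was discarded at stage $s$. By (9) and the inequality $\|BC\|_F\le\|B\|_{\rm op}\|C\|_F$,
$$\|(\Pi_V\otimes I)X\|^2\lesssim\alpha p\rho^s\,|\mathcal F|\,y^{2(s_*-s)}\le\alpha p\rho\,|\mathcal F|\,y^{2s_*-2}.$$
Comparing the two bounds gives $|O|x^2\lesssim|\mathcal F|y^2\lesssim\alpha p\rho$.

Sum over dyadic $x$, and argue symmetrically below the median. We obtain
$$\sum_{i\in P'}\|\theta_i-\theta_*\|^2\,\mathbf 1\{\|\theta_i-\theta_*\|^2\ge\rho\}\lesssim\alpha p\rho.$$
Both $A$ and $P'$ have at least $2\alpha p$ rows. By convexity, both averages are within squared distance $\lesssim\rho$ of $\theta_*$. ∎

## 4. Steep blocks

Let $\mathcal P=(P_a)$ and $\mathcal Q=(Q_b)$ be ordered families of rows and columns, of sizes $p$ and $q$. Write $\overline M(A,B)$ for the mean of $M$ over $A\times B$, and put $G(a,b)=\overline M(P_a,Q_b)$. By convention, a mean over $P_a$ or $Q_b$ equals 0 if the index is below its range, and 1 if it is above its range.

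For dyadic $h\in[1/N,1]$, call the block $(a,b)$ *$h$-steep* if
$$G(a,b+4)-G(a,b-4)\ge h/4\quad\text{and}\quad G(a+4,b)-G(a-4,b)\ge h/4.$$

The procedure $\mathrm{Scan}(\mathcal P,\mathcal Q,h)$ does nothing if $h\min(p,q)<32\sigma^2$. Otherwise it estimates all block means from a fresh copy. By (1), the errors are at most $\sigma/\sqrt{pq}\le h/32$. It then selects the blocks for which both estimated differences are at least $3h/16$.

All steep blocks are selected, and every selected block has both true differences at least $h/8$. These differences are nonnegative and sum to at most 8 along the corresponding line. So each row and each column of blocks contains at most $K=64/h$ selected blocks.

Let $\mathcal S_a$ be the family of sets $Q_b$ such that $(a,b)$ is selected. The procedure runs $\mathrm{Refine}(P_a,\mathcal S_a,K)$ for every $a$ with $\mathcal S_a\neq\emptyset$.

**Lemma 4.** Suppose $\mathrm{Scan}(\mathcal P,\mathcal Q,h)$ is run during a round. For $a$ in any set of indices, choose a child $P'_a$ of $P_a$ and a nonempty set $A_a\subset P'_a$. Put $R_{ab}=|\overline M(A_a,Q_b)-\overline M(P'_a,Q_b)|$. Then
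$$\sum_{(a,b)\ h\text{-steep}}\min\{pqh^2,\ |A_a|qhR_{ab},\ pqR_{ab}^2\}\lesssim N\sigma^2\rho.$$

*Proof.* There are at most $(32/h)\min(n/p,d/q)$ steep blocks. The first term in the minimum therefore bounds the sum by $32hN\min(p,q)$. This suffices when $h\min(p,q)<32\sigma^2$, so assume the contrary.

If $|A_a|\ge2\alpha p$, Lemma 3 gives $\sum_{Q_b\in\mathcal S_a}pqR_{ab}^2\lesssim p\sigma^2\rho$. There are at most $n/p$ such indices.

For the other indices, apply (3) to the all-ones test. It bounds the $\ell_1$ diameter of $\{\theta_i:i\in P'_a\}$ by $L\sqrt{|\mathcal S_a|}$. Thus
$$\sum_{Q_b\in\mathcal S_a}|A_a|qhR_{ab}\le2L\alpha ph\sigma\sqrt{q|\mathcal S_a|}.$$
We have $q|\mathcal S_a|\le d$ and $\sum_aq|\mathcal S_a|\le Kd$, so
$$\sum_a\sqrt{q|\mathcal S_a|}\le\min\{\sqrt{ndK/p},\ n\sqrt d/p\}.$$
By (7), $hK=64$ and $nd=Nm$, these indices contribute
$$\lesssim\sigma^2\rho\max\{\sqrt{Nnd/m},\ n\sqrt{d/m}\}=N\sigma^2\rho. \qquad∎$$

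**One round of the algorithm.** Form the ordered families of Lemma 1. For a power of two $u$, let $\mathcal Q^{(u)}$ consist of the unions
$$Q^{(u)}_j=\bigcup_{(j-1)u<b\le ju}Q_b,$$
omitting an incomplete last union. This is an ordered family of size $uq$. Run $\mathrm{Scan}(\mathcal P,\mathcal Q^{(u)},h)$ in parallel for all $\mathcal P,\mathcal Q,u,h$. Do the same with rows and columns exchanged.

A round uses $O_\epsilon(\log N)$ copies and $N^{O(1/\epsilon)}$ operations.

## 5. Steep blocks control the variance

Let $V(P,Q)=\sum_{(i,c)\in P\times Q}(M_{ic}-\overline M(P,Q))^2$.

**Lemma 5.** Let $\mathcal P,\mathcal Q$ be families formed at the start of a round. Choose at most one child $P'_a$ of each $P_a$, and at most one child $Q'_b$ of each $Q_b$. Then
$$\sum_{a,b}V(P'_a,Q'_b)\lesssim N\sigma^2\rho.$$

*Proof.* We treat the entries above their block mean. The others are treated by the mirror argument.

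For powers of two $k,l$, let $A_a$ be the top $k$ rows of $P'_a$ and $B_b$ the top $l$ columns of $Q'_b$, whenever these exist. Put
$$H_{ab}=\overline M(A_a,B_b)-\overline M(P'_a,Q'_b)\ge0.$$
An entry whose ranks from the top lie in $[k,2k)\times[l,2l)$ is at most $\overline M(A_a,B_b)$. It therefore suffices to prove, for each $k$ and $l$, that
$$\sum_{a,b}klH_{ab}^2\lesssim N\sigma^2\rho. \tag{10}$$

Define
$$f_a(b)=\overline M(A_a,Q_b),\qquad g_a(b)=\overline M(P'_a,Q_b),\qquad R_{ab}=f_a(b)-g_a(b)\ge0.$$
Symmetrically, put $C_{ab}=\overline M(P_a,B_b)-\overline M(P_a,Q'_b)$. Since all rows are nondecreasing and $|P'_a|\ge|P_a|/2$, we have the following fact.

(∗) A horizontal increment of the mean over $P'_a$ is at most twice the same increment of the mean over $P_a$.

**Step 1.** We show that
$$\sum_{a,b}kqR_{ab}^2\lesssim N\sigma^2\rho, \tag{11}$$
where $b$ ranges over all of $\mathcal Q$.

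Terms with $R_{ab}<2/N$ contribute $O(1)$. For any other term, choose dyadic $h$ with $h\le R_{ab}<2h$. Let $y\ge1$ be minimal such that $g_a(b+y)\ge g_a(b)+h/2$. It exists by the boundary convention. Monotonicity of $f_a$ gives $R_{ab'}\ge h/2$ for $b\le b'<b+y$.

The interval $[b,b+y)$ contains a dyadic interval $((j-1)u,ju]$ with $u>y/4$. For this interval,
$$R':=\overline M(A_a,Q_j^{(u)})-\overline M(P'_a,Q_j^{(u)})\ge h/2.$$

The block $(a,j)$ is $h$-steep for $(\mathcal P,\mathcal Q^{(u)})$. Indeed, its vertical difference is at least $R'$. Also $(j-4)u<b$ and $b+y\le(j+3)u$, so its horizontal difference is at least $h/4$ by (∗).

At most $4u$ indices $b$ lead to a given $(a,h,u,j)$. Their contribution to (11) is at most
$$16k(uq)h^2\le128\min\{p(uq)h^2,\ k(uq)hR',\ p(uq)R'^2\}.$$
Lemma 4, summed over $h$ and $u$, proves (11). By symmetry, $\sum_{a,b}lpC_{ab}^2\lesssim N\sigma^2\rho$.

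We now prove (10). Terms with $H_{ab}<2/N$ again contribute $O(1)$. For each other block, choose dyadic $h$ with $h\le H_{ab}<2h$.

**Step 2: blocks that are not $h$-steep.** By symmetry, suppose the horizontal condition fails. By (∗), $g_a(b+1)-g_a(b-1)<h/2$. Therefore
$$f_a(b+1)\ge\overline M(A_a,B_b)\ge h+g_a(b-1)\ge g_a(b+1)+h/2.$$
So $b+1$ is within range, and $klh^2\le8kqR_{a,b+1}^2$. These blocks are controlled by (11).

**Step 3: blocks that are $h$-steep.** By symmetry, suppose $k/p\le l/q$. Write
$$H_{ab}=\big[\overline M(A_a,B_b)-\overline M(P'_a,B_b)\big]+\big[\overline M(P'_a,B_b)-\overline M(P'_a,Q'_b)\big].$$
The first bracket is the average over $B_b$ of a nonnegative function whose average over $Q_b$ is $R_{ab}$. The second is the average over $P'_a$ of a nonnegative function whose average over $P_a$ is $C_{ab}$. Hence
$$h\le(2q/l)R_{ab}+2C_{ab}.$$
If $R_{ab}\ge lh/(4q)$, then, using $k\le pl/q$,
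$$klh^2\le16\min\{pqh^2,\ kqhR_{ab},\ pqR_{ab}^2\}.$$
Otherwise $C_{ab}\ge h/4$, and
$$klh^2\le64\min\{pqh^2,\ lphC_{ab},\ pqC_{ab}^2\}.$$
Lemma 4 and its transpose, summed over $h$, complete the proof of (10). ∎

## 6. Proof of Theorem 1

Run the $T$ rounds, and let $\phi,\chi$ be linear extensions of the final partial orders.

**Rankings.** Fix $(i,c)$. The sets $P_t(i)$ and $Q_t(c)$ decrease with $t$, and each can lose more than half its size at most $\log_2N$ times. So there is a round $t$ in which $P'=P_{t+1}(i)$ and $Q'=Q_{t+1}(c)$ are both children. Assign $(i,c)$ to this triple $(t,P',Q')$.

By Lemma 1, both $(i,c)$ and $(\phi(i),\chi(c))$ lie in $P'\times Q'$. Since $\phi$ and $\chi$ are injective, the entries assigned to one triple contribute at most $4V(P',Q')$ to $\sum(M_{\phi(i)\chi(c)}-M_{ic})^2$. By Lemma 1, polylogarithmically many applications of Lemma 5 cover all triples. Thus
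$$\sum_{i,c}(M_{\phi(i)\chi(c)}-M_{ic})^2\lesssim N\sigma^2\rho. \tag{12}$$
The same argument applies with either ranking replaced by the identity. This bounds both ranking losses.

**The matrix.** Arrange a fresh copy according to $(\phi,\chi)$, and call its mean $M'$. Pad this copy, $M'$ and $M$ with ones, to dimensions $n'<2n$ and $d'<2d$ that are powers of two. Expand in the tensor-product Haar basis.

If a basis function is supported on at least $\sigma^2$ entries, soft-threshold its empirical coefficient at $\sigma$. By (1), its noise is at most $\sigma$. Estimate the other coefficients, which have magnitude at most $\sigma$, by zero. In both cases a coefficient $\beta'$ of $M'$ is estimated within $\min(|\beta'|,2\sigma)$. The total squared error is thus at most
$$2\|M'-M\|_F^2+2\sum_\beta\min(\beta^2,4\sigma^2),$$
where $\beta$ ranges over the coefficients of $M$.

At most $n'+d'$ basis functions are constant in one direction. Consider the others with support of shape $p\times q$. Each row and each column of $M$ has total variation at most one, so
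$$\sum|\beta|\le\sqrt{pq}\,\min(n'/p,d'/q)\le\sqrt{n'd'}.$$
There are $O(\log^2N)$ shapes, and $\min(\beta^2,4\sigma^2)\le2\sigma|\beta|$. Together with (12), the error is $\lesssim N\sigma^2\rho$. Undo the rearrangement and clip to $[0,1]$ to obtain $\widehat M$. Since $\sigma^2\lesssim1/\lambda$, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

Notation in this section is independent of Sections 2–6.

We plant small corners in a sparse random set of blocks. We then add a tiny monotone perturbation that exactly cancels their effect on the covariance of the row profiles. Hiding structure by matching moments is a standard device; see, for example, [11].

We use the bound of Schramm and Wein [10, Theorem 2.2]. Suppose we observe $X+Z$, where $Z$ is standard Gaussian and independent of $X$. Every polynomial of degree at most $D$ estimates a coordinate $X_{e_1}$ with mean squared error at least
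$$\mathbb EX_{e_1}^2-\sum_{r=1}^{D+1}\ \sum_{e_2,\dots,e_r}\operatorname{cum}(X_{e_1},\dots,X_{e_r})^2, \tag{13}$$
where $\operatorname{cum}$ is the joint cumulant. We have weakened their bound by dropping factorial denominators.

### The prior

Let $x=\lfloor n^{1/1800}\rfloor$, and set
$$K=x^{14},\quad h=K^{-1},\quad\vartheta=x^{-7},\quad\mu=x^{-3},\quad\eta=K^{-30},\quad\alpha=K^{-63},\quad p=x^{22}\alpha^{-2}.$$
Then $n_0:=Kp=x^{1800}$, $h\alpha\sqrt p=\mu$ and $K\vartheta^2=1$.

Divide $n_0$ rows and $n_0$ columns into $K$ groups of size $p$ each. Draw independent $\mathrm{Bernoulli}(\vartheta)$ variables $\varepsilon_{ab}$, for $a,b\in[K]$.

Put $J=2K(K-1)$. Independently give each row and column a type $\omega\in\{\pm1,\dots,\pm(J+1)\}$. The two extreme types have probability $\alpha$ each, and the other types are equally likely. Set $s=\pm1$ for the types $\pm(J+1)$, and $s=0$ otherwise.

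For row group $a$, put $\delta=\mu\varepsilon_{a\cdot}+2\eta(J+1)\mathbf 1\in\mathbb R^K$. Let
$$\kappa=\frac{\alpha J}{(1-2\alpha)\eta^2}=O(1/K).$$
For each $b<b'$, take the two columns of
$$\left[\tfrac12I_2-\kappa\begin{pmatrix}\delta_b^2/(K-1)&\delta_b\delta_{b'}\\ \delta_b\delta_{b'}&\delta_{b'}^2/(K-1)\end{pmatrix}\right]^{1/2}$$
and their negatives, placed in coordinates $b,b'$. This gives vectors $v_1,\dots,v_J\in[-1,1]^K$. Each depends on only two entries of $\varepsilon$, and
$$\sum_jv_j=0,\qquad\sum_jv_jv_j^\top=(K-1)I-2\kappa\delta\delta^\top.$$

Set $v_{J+1}=0$ and $\Phi_a(\omega)=\eta(2\omega\mathbf 1+v_{|\omega|})$. This vector is nondecreasing in $\omega$, and its entries have magnitude at most $3J\eta\le\eta^{1/4}$. For a row $i$ in group $a$, put
$$R_i=\mu s_i\varepsilon_{a\cdot}+\Phi_a(\omega_i)\in\mathbb R^K.$$
The extreme types have $R_i=\pm\delta$. The choice of $\kappa$ therefore gives
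$$\mathbb E[R_i\mid\varepsilon]=0,\qquad\mathbb E[R_iR_i^\top\mid\varepsilon]\text{ does not depend on }\varepsilon. \tag{14}$$
Define $\Phi'_b$ and $C_c$ for columns in the same way.

For $(i,c)$ in block $(a,b)$, let $W_{ic}=h\varepsilon_{ab}\psi(s_i,s_c)$, where
$$\psi(s,s')=\mathbf 1\{s=s'=1\}-\mathbf 1\{s=s'=-1\}-\alpha s-\alpha s'.$$
The function $\psi$ is odd and has mean zero in each argument. Also $\mathbb E\psi^2=2\alpha^2(1-2\alpha)$ and $|\psi|\le(|s|+\alpha)(|s'|+\alpha)$. Finally, put
$$
\begin{aligned}
M^0_{ic}&=W_{ic}+p^{-1/2}(R_{ib}+C_{ca})\\
&=h\varepsilon_{ab}\big(\mathbf 1\{s_i=s_c=1\}-\mathbf 1\{s_i=s_c=-1\}\big)+p^{-1/2}\big(\Phi_a(\omega_i)_b+\Phi'_b(\omega_c)_a\big).
\end{aligned}
$$
Within each block, $M^0$ is nondecreasing in both types, and $|M^0_{ic}|\le2h$.

Let $\ell=\lceil\log n\rceil$ and $\tau=(3\ell)^{-1/2}$. Set $M_{ic}=\tau\,(4h(a+b)+M^0_{ic})$, and pad with ones to size $n\times n$. For large $n$, this matrix belongs to the model: sort by group, then by type. Direct calculation gives
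$$\mathbb E\|W\|_F^2\ge n_0x,\qquad\mathbb E\|M^0-W\|_F^2=o(n_0). \tag{15}$$

### The cumulant bound

**Lemma 6.** Let $X=(W,R,C)$. For an absolute constant $C_1$ and every $r\ge1$,
$$\sum_{e_1,\dots,e_r}\operatorname{cum}(X_{e_1},\dots,X_{e_r})^2\le K\,(2r)^{C_1r}x^{-r/2},$$
where $e_1$ ranges over the coordinates of $W$, and the other indices range over all coordinates.

*Proof.* The law of total cumulance reads
$$\operatorname{cum}(X_{e_1},\dots,X_{e_r})=\sum_\pi\operatorname{cum}\Big(\operatorname{cum}(X_{e_j}:j\in B\mid\varepsilon):B\in\pi\Big),$$
where $\pi$ ranges over the partitions of $[r]$. Partitions with a singleton contribute zero, since all conditional means vanish. So do partitions with a part consisting of exactly two coordinates of $(R,C)$. Indeed, by (14) that part gives a constant, and there is another part containing position 1.

In the remaining partitions, expand each $R_{ib}$ into the *strong* term $\mu\varepsilon_{ab}s_i$ and the $2J+2$ *weak* terms $\mathbf 1\{\omega_i=\omega\}\Phi_a(\omega)_b$. Do the same for $C$. Coordinates of $W$ also count as strong.

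A *pattern* specifies the partition, the kind of term at each position (including its type, if weak), and all coincidences among row indices, column indices and group labels. There are at most $(2r)^{O(r)}(2J+2)^z$ patterns with $z$ weak positions. Fix one.

*Conditional cumulants.* Suppose a part $B$ involves $v$ distinct rows and columns, which we call vertices. Suppose it has $w$ terms from $W$, $g$ other strong terms, and $z_B$ weak terms. Its conditional cumulant vanishes unless the $W$ terms connect the vertices. So we may assume $v\le w+1$.

If $B$ has a strong term, then every vertex occurs in a strong term. Since $\mathbb E(|s|+\alpha)=3\alpha$, the moment–cumulant formula bounds the absolute conditional cumulant by
$$(2r)^{O(|B|)}\,\alpha^vh^w\mu^g\eta^{z_B/4}\prod_{\text{strong terms of }B}\varepsilon_{ab}. \tag{16}$$

If $B$ is entirely weak, then $v=1$ and $z_B\ge3$. Subtract the value of its conditional cumulant at $\kappa=0$. This value is a constant, so the outer cumulant is unchanged. Setting $\kappa=0$ changes each $v_j$ by $O(\kappa)$. The remainder is therefore at most
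$$(2r)^{O(z_B)}\kappa\eta(3J\eta)^{z_B-1}\le(2r)^{O(z_B)}\alpha\,(3J\eta^{1/3})^{z_B}.$$
Since $3J\eta^{1/3}\le\eta^{1/4}$, the remainder satisfies (16).

*The outer cumulant.* Let $H$ be the bipartite graph on group labels whose edges are the distinct blocks $(a,b)$ of the strong terms. Say it has $u$ vertices and $e$ edges. By the moment–cumulant formula, the outer cumulant is bounded by $(2r)^{O(r)}\vartheta^e$ times the product of the deterministic factors in (16).

It vanishes unless $H$ has at most $1+2z$ components. To see this, note that the strong terms of one part lie in a single component of $H$. Form an auxiliary graph whose nodes are the components of $H$, the entirely weak parts, and the other entries of $\varepsilon$ on which weak terms depend. Each weak term adds at most two links, from the node of its part to the nodes of the entries on which it depends. If this graph is disconnected, the arguments of the outer cumulant split into two independent classes, and the cumulant is zero. If it is connected, it has at most $1+2z$ nodes.

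We may thus assume $K^u\vartheta^{2e}=K^{u-e}\le K^{1+2z}$.

*Counting.* The pattern has at most $K^{u+2z}\prod_Bp^{v}$ index assignments. Since $p\alpha^2=x^{22}$, its sum of squares is at most
$$(2r)^{O(r)}K^{1+4z}\prod_Bx^{22v-28w-6g}K^{-15z_B}.$$
For a contributing pattern, each factor of the product is at most $x^{-|B|/2}K^{-13z_B}$:

- If $z_B\ge1$, this follows from $v\le w+1$ and $x^{22.5}\le K^2$.
- If $z_B=0$ and $v\le w$, the factor is at most $x^{-6|B|}$.
- If $z_B=0$ and $v=w+1$, the factor is $x^{22-6|B|}$, which suffices when $|B|\ge4$. Odd sizes contribute zero, by the symmetry $s\mapsto-s$. A remaining part of size two contains a $W$ term with an endpoint occurring in no other term of the part. It contributes zero because $\psi$ is centered in each argument.

Each pattern therefore has sum of squares at most $(2r)^{O(r)}K^{1-9z}x^{-r/2}$. Sum over the patterns by the triangle inequality in $\ell_2$, using $(2J+2)^2\le K^5$. ∎

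### Conclusion

Choose $c$ small enough that $(2D+2)^{C_1}\le x^{1/4}$ for $D=\lfloor n^c\rfloor$. The bounds of Lemma 6 then sum to at most $K$ over $r\le D+1$. By (13) and (15), every polynomial of degree at most $D$ in $X+Z$ estimates $M^0$ with Bayes risk at least $n_0x/2$.

It remains to simulate the Poisson model from $X+Z$. The linear map defining $M^0$ produces $M^0$ plus Gaussian noise. The noise covariance is the identity plus two orthogonal projections, so it is at most $3I$. Add independent Gaussian noise to make the covariance exactly $3I$. After shifting and scaling, we obtain $M$ plus independent $\mathcal N(0,1/\ell)$ errors.

For each entry, take independent standard Gaussians $G_1,\dots,G_\ell$ and add $G_j-\bar G$. This gives $\ell$ independent observations of that entry, each with unit variance. The padded entries are simulated directly.

Now fix a design with at most $\ell$ observations per entry. Such designs have total probability $1-o(1)$. Apply $\widehat M$ to the simulated responses, and average over the added Gaussians. All operations on $X+Z$ were affine, so the result has degree at most $D$. By Jensen's inequality, its risk is no larger than that of $\widehat M$.

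Hence the Bayes risk of $\widehat M$ is at least $(1-o(1))\tau^2n_0x/2$. This exceeds $n^{1+1/2000}$ for large $n$. ∎
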